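\documentclass[11pt,twoside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Canonical extensions via Green operators]
{Canonical extensions of Hodge bundles via Green operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D07; Secondary 32G20, 32J27}
\keywords{Hodge bundles, variation of mixed Hodge structure,
canonical extension, Green operator, simple normal crossing pair}

\DeclareMathOperator{\Gr}{Gr}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\RR}{\mathbb R}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

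\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fujino and Fujisawa on canonical
extensions of Hodge bundles for analytic simple normal crossing pairs with
K\"ahler strata. The mixed Hodge structure of a fiber is split by a formula
in Green operators, and for suitable metrics these operators grow at most
like a power of $|\log|t||$ in a degeneration. This estimate replaces
Steenbrink's theory of limit mixed Hodge structures. The case of a single
K\"ahler manifold is proved along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Higher direct images of log canonical sheaves on reducible spaces enter
minimal model theory through vanishing and semipositivity theorems. Fujino
and Fujisawa identified them with extensions of Hodge bundles, first for
projective morphisms of algebraic varieties \cite{FF1} and then in the
K\"ahler setting \cite{FF2}. The purpose of this paper is to prove the latter
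result by a shorter and more elementary argument.

\begin{thm}[{Canonical extensions, \cite[Theorem 1.1]{FF2}}]\label{main}
Let $f\colon X\to Y$ be a proper surjective morphism, where $Y$ is a connected
complex manifold and $(X,D)$ is an analytic simple normal crossing pair with
$D$ reduced. Let $Y^*$ be the complement of a normal crossing divisor
$\Sigma\subset Y$. Suppose that each stratum of $(X,D)$ is a K\"ahler manifold
which dominates $Y$ and is smooth over $Y^*$. Write $e=\dim X-\dim Y$ and
$U=f^{-1}(Y^*)\setminus D$. Then the following hold for every $k$.
\begin{itemize}
\item[\textup{(i)}] $R^k(f|_U)_!\RR_U$ underlies a graded polarizable
variation of $\RR$-mixed Hodge structure. We denote its flat holomorphic
bundle by $\VV^k$, its weight filtration by $L$, and its Hodge filtration
by $F$.
\item[\textup{(ii)}] Filter the lower canonical extension ${}^l\VV^k$ by
$L_q={}^l(L_q\VV^k)$. Then $F$ has exactly one extension to a finite
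filtration of ${}^l\VV^k$ for which all $\Gr_F^p\Gr^L_q({}^l\VV^k)$ are
locally free of finite rank.
\item[\textup{(iii)}] $R^kf_*\OO_X(-D)\simeq\Gr_F^0({}^l\VV^k)$.
\item[\textup{(iv)}]
$R^{e-k}f_*\omega_{X/Y}(D)\simeq\bigl(\Gr_F^0({}^l\VV^k)\bigr)^*$.
\end{itemize}
The direct images in \textup{(iii)} and \textup{(iv)} are therefore locally
free.
\end{thm}

Over $Y^*$, classical Hodge theory gives (i) and a natural isomorphism
\begin{equation}\label{gamma}
\gamma\colon R^kf_*\OO_X(-D)|_{Y^*}\xrightarrow{\ \sim\ }\Gr_F^0\VV^k .
\end{equation}
The problem is to control $F$ and $\gamma$ near $\Sigma$. We say that a section
of a flat bundle on a small punctured disc has \emph{logarithmic growth} if
its coefficients in a flat frame on $0\le\arg t<2\pi$ are $O(|\log|t||^N)$ for
some $N$. The section need not be holomorphic or even continuous. The new
ingredient of our proof is a direct derivation of the following estimate.

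\begin{thm}[Logarithmic growth]\label{growth}
In Theorem \ref{main}, let $Y$ be the unit disc $\Delta$ and $\Sigma=\{0\}$.
\begin{itemize}
\item[\textup{(i)}] There are splittings
$\iota_t\colon\bigoplus_q\Gr^L_q\VV^k_t\to\VV^k_t$ of $L$ which map
$\bigoplus_qF^p\Gr^L_q\VV^k_t$ onto $F^p\VV^k_t$ for all $p$ and have
logarithmic growth.
\item[\textup{(ii)}] If $b$ is a section of $R^kf_*\OO_X(-D)$ near $0$, then
$\gamma(b)$ lifts to a section of $\VV^k$ of logarithmic growth.
\end{itemize}
\end{thm}

Here is the reason. The splitting and the lift are given by formulas in the
Green operators of the strata of the fiber. A Green operator is controlled by
the first positive eigenvalue of the Laplacian. On a K\"ahler manifold this
eigenvalue can be computed from $d$ instead of $\db$, and $d$ does not depend
on the complex structure. Finally, for suitable metrics, all smooth fibers can
be identified with one of them with distortion at most a power of
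$|\log|t||$.

For (iii) we also need the case of one stratum. It is due to Koll\'ar
\cite{Ko} and Nakayama \cite{Na} in the algebraic setting, and to Moriwaki
\cite{Mo} and Takegoshi \cite{Ta} in the analytic setting. We include a short
proof.

\begin{thm}[The pure case]\label{pure}
In Theorem \ref{main}, suppose that $X$ is smooth and $D=0$. Then $\gamma$
extends to an isomorphism $R^kf_*\OO_X\simeq\Gr_F^0({}^l\VV^k)$, where $F$ is
extended by the nilpotent orbit theorem.
\end{thm}

Theorem \ref{main} follows from these two statements, Riemann's removable
singularity theorem, and duality.

\begin{rem}[Earlier proofs]\label{compare}
The proof in \cite{FF2} rests on Steenbrink's theorem that the direct images
of the sheaves of relative logarithmic forms are locally free
\cite{St1,St2}. That theorem comes from the limit mixed Hodge complex on a
$V$-manifold, whose rational structure and K\"ahler version are treated in
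\cite[Section 7]{FF2}. The proof also uses a semisimplicial resolution, the
lemma on two filtrations, and an extension lemma of Kashiwara \cite{Ks}.
It quotes Theorem \ref{pure}, through an argument that again uses Steenbrink's
theorem (see \cite[Theorem 2.14 and Remark 2.15]{FF2}). The alternative
approach of \cite{FFS} uses Saito's mixed Hodge modules.

We use none of these. From the tools of \cite{FF2} we keep resolution of
singularities, Grothendieck duality, and Schmid's basic results on abstract
\emph{pure} variations. They are stated in Section \ref{sec2}. The remaining
inputs are standard facts on harmonic forms and coherent sheaves.
\end{rem}

\begin{rem}[Origin of the ideas]\label{credit}
Lemma \ref{split} combines the homological perturbation formula with the
principle of two types \cite{DGMS,GS}. The comparison of eigenvalues in Lemma
\ref{green} is Dodziuk's \cite{Do}. The metric in Lemma \ref{trivial} is of the
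type introduced in \cite{CG}, and logarithmic coordinates on real oriented
blow-ups are used for symplectic monodromy in \cite{FP}. Logarithmic bounds
for small eigenvalues on functions, for metrics induced from the total space,
appear in \cite{Cao}. The asymptotics of splittings of the weight filtration
are related to admissibility in \cite{KP}, and testing on curves goes back to
\cite{Ks}. Section \ref{sec5} combines Takegoshi's representation of
cohomology by holomorphic forms \cite{Ta} with an $L^2$ argument in the style
of Kawamata \cite{Kw}. Step \ref{stepss} in Section \ref{sec6} is the argument
for \cite[Theorem 1.4]{FF2}.
\end{rem}

Section \ref{sec2} fixes notation and states the quoted results. In Section
\ref{sec3} we construct the splitting and prove Theorem \ref{main} (i).
Theorems \ref{growth} and \ref{pure} are proved in Sections \ref{sec4} and
\ref{sec5}, which are independent of each other. Section \ref{sec6} completes
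the proof of Theorem \ref{main}.

Complex spaces are Hausdorff and second countable. As is implicit in the
definition of $e$, the space $X$ has pure dimension. The letter $f$ also
denotes the restrictions of $f$ to strata, and we omit $f^*$ when pulling back
functions and forms.

\section{Preliminaries}\label{sec2}

Throughout the paper, $f\colon(X,D)\to Y$ is as in Theorem \ref{main}. In local
questions we take $Y=\Delta^m$ and $\Sigma=\{t_1\cdots t_l=0\}$.

\subsection{Simple normal crossing pairs}

\begin{say}[Charts and strata]\label{charts}
By definition, the irreducible components of $X$ and $D$ are smooth, and $X$
embeds locally in a polydisc with coordinates $x_i$ so that
\[
X=\Bigl\{\prod_{i\in I}x_i=0\Bigr\},\qquad
D=X\cap\Bigl\{\prod_{i\in J}x_i=0\Bigr\},\qquad I\cap J=\emptyset .
\]
We call this an \emph{adapted chart}, and we call $x_i$ \emph{free} if
$i\notin I\cup J$. The strata are the connected components of intersections
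of irreducible components of $X$ and $D$. In the chart they are the sets
$\{x_i=0\text{ for }i\in K\}$ with $K\subset I\cup J$ and $K\not\subset J$.
Functions with independent differentials on the smallest stratum through a
point can be used as free coordinates there. There are finitely many strata,
since each one meets a given compact fiber.

Let $S_n$ be the disjoint union of the strata of codimension $n$. As the
components of $X$ and $D$ are smooth, the set $K$ has no monodromy along a
stratum. Order it, and regard it as an oriented $n$-simplex. Restrictions,
taken with the incidence signs of these simplices, define a differential
$\delta$. With $j\colon X\setminus D\hookrightarrow X$ we obtain resolutions
\begin{equation}\label{res}
j_!\RR\xrightarrow{\ \sim\ }(\RR_{S_\bullet},\delta),\qquad
\OO_X(-D)\xrightarrow{\ \sim\ }(\OO_{S_\bullet},\delta).
\end{equation}
To check exactness at the center of a chart, group the monomials $x^\alpha$ by
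the set $Z=\{i\in I\cup J\mid\alpha_i=0\}$. Each contributes the cochain
complex of the simplex $Z$ relative to its face $Z\cap J$. This complex is
acyclic unless $\emptyset\ne Z\subset I$, that is, unless $x^\alpha$ is a
nonzero element of $\OO_X(-D)$. In that case it resolves $\mathbb C$. The case
$\alpha=0$ gives the first resolution.
\end{say}

A \emph{test disc} in $\Delta^m$ is a disc
$C=\{t_i=c_i\text{ for all }i\ne j\}$, where $j\le l$ and all $c_i\ne0$.
``Almost all'' refers to Lebesgue measure on the parameters $c$, for each $j$.

\begin{lem}\label{test}
\textup{(i)} For almost all test discs $C$, the restriction of $(X,D)$ over $C$
satisfies the hypotheses of Theorem \ref{growth}.

\textup{(ii)} A holomorphic function on $Y^*$ which is $o(1/|t_j|)$ along
almost all test discs extends holomorphically to $Y$.
\end{lem}

\begin{proof}
(i) By Sard's theorem, almost every $c$ is a regular value of $(t_i)_{i\ne j}$
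on each stratum $S$, and on each piece of a decomposition of $S\cap\{t_j=0\}$
into countably many manifolds. By the first condition the $t_i-c_i$ can be
used as free coordinates. By the second, no component of $S\cap f^{-1}(C)$ lies
over $t_j=0$, for reasons of dimension.

(ii) The coefficients of negative powers in the Laurent expansion in $t_j$
vanish almost everywhere, hence identically.
\end{proof}

We use resolution of singularities in the form of resolution of the marked
ideal $(V,(g),B,1)$; see \cite{Wl} or \cite{BM}.

\begin{thm}[Principalization]\label{princ}
Let $B$ be a simple normal crossing divisor on a complex manifold $V$, and let
$g$ be a holomorphic function with nowhere dense zero set. Over a neighborhood
of any compact set, finitely many blow-ups make $g$ locally a unit times a
monomial in the equations of the exceptional divisors. The centers are smooth,
possibly of codimension one, and lie over $\{g=0\}$. Each has simple normal
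crossings with the union of the transform of $B$ and the earlier exceptional
divisors.
\end{thm}

\begin{lem}\label{normal}
Let $(Y,\Sigma)=(\Delta,\{0\})$. After shrinking $\Delta$ and blowing up $X$
over $0$, we can arrange that the hypotheses of Theorem \ref{main} still hold,
that $f^{-1}(0)$ has simple normal crossing support on each stratum, and that
$f^{-1}(0)$ is covered by adapted charts in which
\[
t=z_1^{a_1}\cdots z_r^{a_r},\qquad a_\nu>0,
\]
for some free coordinates $z_1,\dots,z_r$.
\end{lem}

\begin{proof}
Apply Theorem \ref{princ} to $t$ on a component $V$ of $X$, with $B$ the union
of the smaller strata in $V$, but blow up all of $X$ along the centers. Each
center is a coordinate subspace in suitable adapted charts, and the blow-up of
$X$ is its strict transform in the blow-up of the chart. So we again get
adapted charts, in which the exceptional divisors are given by free
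coordinates $z_\nu$. The new strata are blow-ups of the old ones along
submanifolds, so they are K\"ahler after shrinking $\Delta$.

Treat the other components in turn, adding the exceptional divisors to $B$.
Monomials in the $z_\nu$ remain monomials. In the end $t$ is a unit times a
monomial $z^a$ on each branch $\{x_i=0\}$, $i\in I$. Restriction to the
smallest stratum shows that $a$ does not depend on $i$. Thus
$t\in\bigcap_{i\in I}(z^a,x_i)=(z^a,\prod_{i\in I}x_i)$, so $t$ is a unit times
$z^a$ on $X$. Absorb the unit into $z_1$.
\end{proof}

\subsection{Canonical extensions and duality}

\begin{say}[Canonical extensions]\label{canon}
Let $\WW$ be a flat bundle on $Y^*=(\Delta^*)^l\times\Delta^{m-l}$ with
quasi-unipotent monodromies. Write them as $\exp(-2\pi\ii R_j)$, where the
eigenvalues of $R_j$ lie in $[0,1)$, and put $t^R=\prod t_j^{R_j}$. As $v$ runs
through a basis of multivalued flat sections, the sections $t^Rv$ form a frame
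of the lower canonical extension ${}^l\WW$. The interval $(-1,0]$ gives the
upper extension ${}^u\WW$. These frames show the following.
\begin{itemize}
\item[(a)] The functor $\WW\mapsto{}^l\WW$ is exact, and
$({}^l\WW)^*={}^u(\WW^*)$.
\item[(b)] Along a test disc, a section of logarithmic growth has coefficients
$o(1/|t_j|)$ in any frame of ${}^l\WW$. They are $O(|\log|t_j||^N)$ if the
monodromies are unipotent.
\item[(c)] If $\mu\colon\Delta^m\to\Delta^m$ raises the first $l$ coordinates to
a power which makes the monodromies unipotent, and $\Gamma$ is its Galois
group, then ${}^l\WW=(\mu_*{}^l(\mu^*\WW))^\Gamma$.
\end{itemize}
\end{say}

\begin{thm}[Schmid]\label{schmid}
Let $\WW$ be a polarized variation of pure $\RR$-Hodge structure on
$(\Delta^*)^l\times\Delta^{m-l}$. If its local system has a lattice, then the
monodromies are quasi-unipotent. Whenever they are quasi-unipotent, the
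following hold.
\begin{itemize}
\item[\textup{(i)}] $F$ extends to a filtration of ${}^l\WW$ by subbundles.
\item[\textup{(ii)}] Near the origin, on $0\le\arg t_j<2\pi$, the ratio of the
Hodge norm to a flat norm is $O(|\log|t_1\cdots t_l||^N)$ for some $N$, and so
is its reciprocal.
\end{itemize}
\end{thm}

The first assertion is Borel's lemma \cite[(4.5)]{Sc}, and (i) is the nilpotent
orbit theorem \cite[(4.12)]{Sc}. Part (ii) is the distance decreasing property
of period maps \cite[(3.17)]{Sc}, applied to the Poincar\'e metric. For
polarizations which are not rational, see also \cite[Theorem A and its
proof]{Deng}.

\begin{say}[Duality]\label{duality}
Grothendieck duality \cite{RRV} gives
\[
Rf_*\omega_{X/Y}(D)[e]\simeq R\mathcal Hom(Rf_*\OO_X(-D),\OO_Y).
\]
Hence, if one of $Rf_*\omega_{X/Y}(D)$ and $Rf_*\OO_X(-D)$ has locally free
cohomology sheaves, then so does the other, and $R^{e-k}f_*\omega_{X/Y}(D)$ is
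dual to $R^kf_*\OO_X(-D)$. Where $f$ is smooth, the pairing is Serre duality on
the fibers.
\end{say}

\section{On harmonic forms on the strata}\label{sec3}

\begin{say}\label{complex}
Over $Y^*$ the coordinates of $Y$ can be used as free coordinates, so $(X,D)$
is locally a product over $Y^*$. Fix $y\in Y^*$, and let
$A=A_y=\bigoplus_{n,q}A^q(S_{n,y})$ be the space of smooth complex forms on the
fibers of the $S_n$, graded by $n+q$. We multiply $\delta$ by $(-1)^q$ on
$q$-forms, so that it anticommutes with $\partial$ and $\db$. Let $F^pA$ consist
of the forms of holomorphic degree at least $p$, and let $A_{\ge n}$ consist of
the forms on $S_{n,y},S_{n+1,y},\dots$. By \eqref{res} for the fiber,
\[
V^k:=H^k(A,d+\delta)=H^k_c(X_y\setminus D_y,\mathbb C),\qquad
H^k(A/F^1A)=H^k(X_y,\OO_{X_y}(-D_y)).
\]
Define $F^pV^k$ and $L_qV^k$ as the images of $H^k(F^pA)$ and
$H^k(A_{\ge k-q})$. The space
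\[
E^{n,q}:=H^n\bigl(H^q(S_{\bullet,y},\mathbb C),\delta\bigr)
\]
carries a real Hodge structure of weight $q$.

Choose K\"ahler metrics on the $S_{n,y}$; no compatibility between them is
needed. Let $H$ be the projection of $A$ onto the space $\mathbf H$ of harmonic
forms, and let $G$ be the Green operator of $\Box=dd^*+d^*d$. Put $h=2\db^*G$.
The K\"ahler identities give
\[
\partial h+h\partial=0,\qquad dh+hd=1-H,\qquad h^2=hH=Hh=0.
\]
The complex $(\mathbf H,\delta_1:=H\delta)$ is graded by Hodge type, and its
cohomology is $\bigoplus E^{n,q}$. Define
\begin{equation}\label{formulas}
\iota=\sum_{i\ge0}(-h\delta)^i\colon\mathbf H\to A,\qquad
\kappa=H\sum_{i\ge0}(-\delta h)^i\colon A\to\mathbf H .
\end{equation}
The sums are finite because $\delta$ raises $n$. Both maps preserve the
holomorphic degree.
\end{say}

\begin{lem}\label{split}
The maps $\iota$ and $\kappa$ are chain maps with $\kappa\iota=1$, and the
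following hold.
\begin{itemize}
\item[\textup{(i)}] Taking the component on $S_{k-q,y}$ of a cocycle in
$A_{\ge k-q}$ gives an isomorphism $\Gr^L_qV^k\simeq E^{k-q,q}$ of filtered
spaces, defined over $\RR$.
\item[\textup{(ii)}] The map $\iota\colon\bigoplus_qE^{k-q,q}\to V^k$ splits $L$
and maps $\bigoplus_qF^pE^{k-q,q}$ onto $F^pV^k$.
\item[\textup{(iii)}] The natural map $\Gr_F^0V^k\to H^k(A/F^1A)$ is an
isomorphism, and it identifies the filtrations induced by the $A_{\ge n}$. Its
inverse sends a $(\db+\delta)$-cocycle $b$ of holomorphic degree $0$ to the
class of the $(d+\delta)$-cocycle $\iota\kappa b$.
\end{itemize}
\end{lem}

\begin{proof}
Let $a$ be harmonic. Then $\delta a$ is $\partial$-closed, so it is the sum of a
harmonic form and a $\partial$-exact form. Hence $h\delta a$ is $\partial$-exact,
and so is $\iota a-a$. Therefore $H\delta\iota=\delta_1$.

Put $u=1+h\delta$ and $v=1+\delta h$, so that $\iota=u^{-1}|_{\mathbf H}$ and
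$\kappa=Hv^{-1}$. Direct computation gives
\[
u(d+\delta)=du+H\delta,\qquad (d+\delta)v=vd+\delta H,\qquad \delta u=v\delta .
\]
The first identity yields $u(d+\delta)\iota=H\delta\iota=\delta_1$, that is,
$(d+\delta)\iota=\iota\delta_1$. The other two yield
$\kappa(d+\delta)v=H\delta\iota H=\delta_1\kappa v$, that is,
$\kappa(d+\delta)=\delta_1\kappa$. Since $h\iota=0$, we have
$\kappa\iota=H\iota=1$.

On the graded pieces of the filtration by $n$, the map $\iota$ is the inclusion
of the harmonic forms in the de Rham complex of $S_{n,y}$. By Hodge theory this
inclusion is a quasi-isomorphism on each $F^p$. So $\iota$ is a
quasi-isomorphism $F^p\mathbf H_{\ge n}\to F^pA_{\ge n}$ for all $p$ and $n$, and
$\kappa$ induces its inverse. Assertions (i)--(iii) follow, because the complex
$\mathbf H$ is the direct sum of its parts of each Hodge type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \textup{(i)}]
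Lift $\partial/\partial t_i$ in each product chart and patch by a partition of
unity. This gives smooth lifts $v_i$ of type $(1,0)$ on all strata, compatible
with the inclusions. The flows of their real and imaginary parts trivialize
all strata simultaneously, locally over $Y^*$. Hence $R^k(f|_U)_!\RR_U$ is a
local system with complexified stalks $V^k$, and $L$ is a filtration by real
local subsystems. By Lemma \ref{split} (i), $\Gr^L_q\VV^k$ is the $(k-q)$-th
cohomology of the complex $R^qf_*\RR_{S_\bullet}$ of variations of Hodge
structure. These are polarized by K\"ahler forms on the strata, so
$\Gr^L_q\VV^k$ is a polarizable variation of weight $q$.

Use the restrictions of those K\"ahler forms in \ref{complex}. Since
$\dim\mathbf H$ is constant, $H$ and $G$ depend smoothly on $y$. By Lemma
\ref{split} (ii), $F^p\VV^k$ is a smooth subbundle whose local sections are
represented by smooth families of cocycles in $F^pA_y$. Extend such a family to
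forms of holomorphic degree at least $p$ on the $S_n$. The flat connection is
computed by the Lie derivatives along $v_i$ and $\bar v_i$. By Cartan's formula,
the first maps $F^p$ to $F^{p-1}$ and the second preserves $F^p$. Thus $F$ is
holomorphic and satisfies Griffiths transversality.
\end{proof}

\begin{say}\label{defgamma}
The local systems $R^qf_*\RR_{S_n}$ have lattices, so $\VV^k$ has
quasi-unipotent local monodromies. By Lemma \ref{split} (iii), the dimension of
$H^k(X_y,\OO_{X_y}(-D_y))$ is constant on $Y^*$. By Grauert's theorem, these
spaces are the fibers of the locally free sheaf $R^kf_*\OO_X(-D)|_{Y^*}$. Hence
$j_!\RR\to\OO_X(-D)$ induces an isomorphism from $\Gr_F^0\VV^k$ to this sheaf.
We define $\gamma$ in \eqref{gamma} as its inverse. On each fiber, $\gamma$ is
given by Lemma \ref{split} (iii).
\end{say}

\section{Proof of Theorem \ref{growth}}\label{sec4}

In this section $(Y,\Sigma)=(\Delta,\{0\})$ and $T=-\log|t|$. We write
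$\alpha\lesssim\beta$ if $\alpha\le CT^N\beta$ for all small $t\ne0$, with $C$
and $N$ independent of $t$ and of any form being tested.

\begin{defn}[Moderate families]\label{moderate}
A family $(a_t)$ of smooth tensors on a fixed compact manifold $M$ is
\emph{moderate} if $\|a_t\|_{C^s}\lesssim1$ for each $s$. By Sobolev embedding,
we may use the Sobolev norms $\|\cdot\|_s$ of a fixed metric instead. A family
of K\"ahler structures on $M$ is \emph{moderate} if the Riemannian metrics
$g_t$, their inverses, and the K\"ahler forms are moderate. The complex
structures are then moderate as well.
\end{defn}

Sums, products, contractions, derivatives, and restrictions to a fixed
submanifold preserve moderate families. A moderate family of positive
functions or metrics has moderate inverses if it is $\gtrsim$ a fixed one.

\begin{lem}\label{green}
For a moderate family of K\"ahler structures on $M$, the operators $H_t$, $G_t$,
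and $h_t=2\db_t^*G_t$ preserve moderate families of forms.
\end{lem}

\begin{proof}
Let $\|\cdot\|_{(t)}$ be the $L^2$ norm of $g_t$. Then
$\|a\|_{(t)}\lesssim\|a\|_0\lesssim\|a\|_{(t)}$.

Let $\lambda_t$ be the least positive eigenvalue of $\Box_t$ on forms of all
degrees. It has a $d_t^*$-exact eigenform $a\ne0$: given any eigenform $a'$,
take $d_t^*a'$ if this is nonzero, and $a'$ otherwise. Hodge theory for the
\emph{fixed} metric gives a form $c$ with $dc=da$ and $\|c\|_0\le C\|da\|_0$.
Since $a$ is $g_t$-orthogonal to the closed form $c-a$,
\[
\|a\|_{(t)}\le\|c\|_{(t)}\lesssim\|da\|_{(t)}=\lambda_t^{1/2}\|a\|_{(t)} .
\]
Thus $\lambda_t^{-1}\lesssim1$. With $P_t=d+d_t^*$, it follows that the $L^2$
operator norms of $H_t$, $P_tG_t$, and $G_t$ are $\lesssim1$.

Next, for each $s\ge0$ we have the elliptic estimate
\[
\|a\|_{s+1}\lesssim\|P_ta\|_s+\|a\|_s .
\]
For $s=0$ it follows from the Weitzenb\"ock formula, since the Christoffel
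symbols and the curvature of $g_t$ are moderate. For general $s$, fix finitely
many vector fields spanning the tangent bundle. Apply the case $s=0$ to $Qa$,
where $Q$ is a product of at most $s$ Lie derivatives along these fields, and
note that $[P_t,Q]$ has order at most $s$ and moderate coefficients.

By induction on $s$, a family $(b_t)$ is therefore moderate as soon as
$\|b_t\|_0\lesssim1$ and $(P_tb_t)$ is moderate. For a moderate family $(a_t)$,
apply this in turn to $H_ta_t$, $P_tG_ta_t$, and $G_ta_t$, using $P_tH_t=0$ and
$P_t^2G_t=1-H_t$. Finally, $\db_t^*$ has moderate coefficients.
\end{proof}

\begin{lem}\label{trivial}
For some small $t_0>0$, the fibers $S_t$ of the strata $S$ admit K\"ahler
metrics and diffeomorphisms $\phi_t\colon S_{t_0}\to S_t$, for $0<|t|\le t_0$,
with the following properties.
\begin{itemize}
\item[\textup{(i)}] The $\phi_t$ commute with the inclusions of strata and
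depend continuously on $t$ in the sector $0\le\arg t<2\pi$.
\item[\textup{(ii)}] For every smooth form $b$ on $S$, the family $(\phi_t^*b)$
is moderate.
\item[\textup{(iii)}] The K\"ahler structures pulled back by $\phi_t$ form a
moderate family.
\end{itemize}
\end{lem}

\begin{proof}
Blowing up over $0$ does not change the other fibers, and smooth forms pull
back to smooth forms. So we may assume the conclusion of Lemma \ref{normal},
with $|z_\nu|<1/2$ in each chart.

\setcounter{step}{0}
\begin{step}[The diffeomorphisms]
In each chart write $z_\nu=\exp(-1/\rho_\nu+\ii\,\theta_\nu)$. Allowing
$\rho_\nu=0$, and keeping the other coordinates, we obtain a manifold with
corners $\widehat S$ with a smooth proper map to $S$. Its smooth structure does
not depend on the charts. Indeed, $z_\nu$ is a smooth function of
$(\rho_\nu,\theta_\nu)$, and multiplying $z_\nu$ by a unit $\exp\varphi$ replaces
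these coordinates by $\rho_\nu/(1-\rho_\nu\operatorname{Re}\varphi)$ and
$\theta_\nu+\operatorname{Im}\varphi$.

We have $T=\sum a_\nu/\rho_\nu$ and $\arg t=\sum a_\nu\theta_\nu$. Hence the
vector fields
\[
\xi=-\sum_\nu\rho_\nu\frac{\partial}{\partial\rho_\nu},\qquad
\eta=\frac1{a_1}\frac{\partial}{\partial\theta_1}
\]
lift $T\,\partial/\partial T$ and $\partial/\partial\arg t$. They are smooth on
each $\widehat S$, tangent to its boundary faces, and compatible with the
inclusions of strata. These properties survive patching by a partition of
unity on $X$. For small $t_0$ we thus get such fields $\xi,\eta$ on each compact
manifold with corners $\Omega=\{|t|\le t_0\}\subset\widehat S$. Their forward
flows map $\Omega$ into itself.

Put $T_0=-\log t_0$. Define $\phi_t$ by flowing along $\eta$ for time $\arg t$
and then along $\xi$ for time $\log(T/T_0)$. This gives (i). Fix a smooth
metric $\hat g$ on $\Omega$. By compactness, pulling back by either flow for a
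time in $[0,1]$ multiplies the $C^s$ norm of a covariant tensor on $\Omega$ by at
most a constant. It also shrinks $\hat g$ by at most a constant factor. Now
$\phi_t$ is a composite of $\log T+O(1)$ such maps, and $C^{\log T}=T^{\log C}$.
Therefore
\begin{equation}\label{flow}
(\phi_t^*b)\text{ is moderate for each smooth covariant tensor $b$ on }\Omega,
\qquad \phi_t^*\hat g\gtrsim\hat g|_{S_{t_0}} .
\end{equation}
In particular (ii) holds.
\end{step}

\begin{step}[The metrics]
Let $\omega$ be a K\"ahler form on $S$. Let the $s_\nu$ be sections of hermitian
line bundles defining the components of $S\cap f^{-1}(0)$, and put
$u_\nu=-\log|s_\nu|$. The forms $\partial\db u_\nu$ extend smoothly to $S$. Scale
the $s_\nu$ so that the $u_\nu$ are large on $0<|t|\le t_0$. There we have
\[
\omega':=\omega-\ii\,\partial\db\sum_\nu\log u_\nu
=\omega+\ii\sum_\nu\Bigl(\frac{\partial u_\nu\wedge\db u_\nu}{u_\nu^2}
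-\frac{\partial\db u_\nu}{u_\nu}\Bigr)
\ge\frac\omega2+\ii\sum_\nu\frac{\partial u_\nu\wedge\db u_\nu}{u_\nu^2}.
\]
Let $g'$ be the Riemannian metric of the K\"ahler form $\omega'$. We give $S_t$
the induced metric.

Near $\{s_\nu=0\}$, the function $u_\nu-1/\rho_\nu$ is smooth on $S$. It follows
that $1/u_\nu$ and $\operatorname{Im}\partial u_\nu$ are smooth on $\Omega$.
Moreover $u_\nu=O(T)$. By \eqref{flow}, $\phi_t^*(1/u_\nu)$ is moderate. Hence so
are its inverse $\phi_t^*u_\nu$ and the pull-back of
$\partial u_\nu=\frac12du_\nu+\ii\operatorname{Im}\partial u_\nu$. The formula for
$\omega'$ now shows that $\phi_t^*\omega'$ and $\phi_t^*g'$ are moderate.

Up to a constant, the metric of
$\omega+\ii\sum\partial u_\nu\wedge\db u_\nu$ dominates both the metric of $\omega$
and $|dz_\nu/z_\nu|^2=\rho_\nu^{-4}d\rho_\nu^2+d\theta_\nu^2$, so it dominates
$\hat g$. The lower bound for $\omega'$ therefore gives $g'\ge cT^{-2}\hat g$ with
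$c>0$. By \eqref{flow}, the inverse of $\phi_t^*g'$ is moderate. This proves
(iii).\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Use $\phi_t$ to identify $(A_t,d+\delta)$ with the fixed complex
$(A_{t_0},d+\delta)$. On cohomology this gives flat trivializations of $\VV^k$
and $\Gr^L_q\VV^k$ over the sector. Form $\iota_t$ and $\kappa_t$ with the metrics
of Lemma \ref{trivial}. By \eqref{formulas} and Lemma \ref{green}, they preserve
moderate families. The cohomology class of a moderate family of cocycles has
logarithmic growth, since the class of a cocycle $a$ is determined by
$\kappa_{t_0}a$, which is bounded by a fixed $C^s$ norm of $a$.

Represent an element of $E^{n,q}$ by a fixed closed form $c$ on $S_{n,t_0}$. Its
image under the splitting of Lemma \ref{split} (ii) is the class of the moderate
family $\iota_tH_tc$. This proves (i).

By \eqref{res}, a section of $R^kf_*\OO_X(-D)$ is represented near $0$ by a
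$(\db+\delta)$-cocycle $b$ of smooth forms of holomorphic degree $0$ on the
$S_n$. By Lemma \ref{split} (iii), the class of the moderate family
$\iota_t\kappa_t\phi_t^*b$ lifts $\gamma(b)$. This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{pure}}\label{sec5}

We use three standard facts. For the first two, see \cite[Chapter VIII,
Sections 3 and 6]{Dem}. For the third, see \cite[Lemma 1.4 and the paragraph
before it]{CDM}.
\begin{itemize}
\item[(a)] On a complete K\"ahler manifold, an $L^2$ form $a$ with $\Box a=0$ is
closed. A $\db$-closed $L^2$ form is the sum of such a form and an $L^2$ limit
of $\db$-exact forms.
\item[(b)] The $L^2$ norm of a form of top holomorphic degree does not increase
when the metric increases.
\item[(c)] On a holomorphically convex manifold, Dolbeault cohomology is
Hausdorff: an $L^2_{\mathrm{loc}}$ limit of $\db$-exact forms is $\db$-exact.
\end{itemize}

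\begin{proof}[Proof of Theorem \ref{pure}]
Let $\omega$ be a K\"ahler form on $X$. Fix $q\ge0$, and put $k=e-q$ and
$m=\dim Y$. Let $\mathcal P\subset f_*\Omega_X^{m+k}$ be the subsheaf of forms
$\sigma$ such that $\sigma\wedge dt_i=0$ for all local coordinates $t_i$ of $Y$.
Over $Y^*$ such a form is $dt_1\wedge\dots\wedge dt_m\wedge s$ for a unique
section $s$ of $f_*\Omega^k_{X/Y}=F^k\VV^k$. In particular $\mathcal P=0$ if
$k<0$.

\setcounter{step}{0}
\begin{step}
We show that $\sigma\mapsto[\sigma\wedge\omega^q]$ is an isomorphism
$\mathcal P\to R^qf_*\omega_X$.

Over $Y^*$ this is the hard Lefschetz theorem. Injectivity follows because
$\mathcal P$ is torsion-free. For surjectivity, represent a germ by a
$\db$-closed smooth form $a$ over a neighborhood of the closure of a coordinate
ball $B$. If $\omega_B$ is a complete K\"ahler form on $B$, then
$\tilde\omega=\omega+\omega_B$ is complete on $f^{-1}(B)$. By (b), $a$ is $L^2$ for
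$\tilde\omega$. By (a) and (c), it is cohomologous to an $L^2$ harmonic form.

Write that form as $\sigma\wedge\tilde\omega^q$, with $\sigma$ of type $(m+k,0)$.
On forms of this type, multiplication by $\tilde\omega^q$ is a constant multiple
of an isometry, and it commutes with $\Box$. So $\sigma$ is $L^2$ and harmonic,
hence closed, hence holomorphic. The forms $t_i\sigma$ are also $L^2$ and
holomorphic, so they too are harmonic and closed. Thus $dt_i\wedge\sigma=0$. This
shows that $\sigma\in\mathcal P(B)$ and that
$\sigma\wedge\tilde\omega^q=\sigma\wedge\omega^q$.
\end{step}

\begin{step}
Work near the origin of $Y=\Delta^m$, and let $\sigma$ and $s$ be as above,
defined over $Y^*$. We show that $\sigma$ extends holomorphically across
$f^{-1}(\Sigma)$ if and only if $s$ extends to a section of ${}^u\VV^k$.

Let $\|s\|$ be the Hodge norm, and put $\tau=t_1\cdots t_l$. Up to a constant,
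$|\sigma|^2dV_\omega$ equals $\sigma\wedge\bar\sigma\wedge\omega^q$. Fubini's
theorem therefore gives
\[
\int_{f^{-1}(B)}|\tau|^{-2\varepsilon}|\sigma|^2\,dV_\omega
=c\int_B|\tau|^{-2\varepsilon}\|s\|^2\,dV,\qquad c>0 .
\]
The left side is finite for some ball $B\ni0$ and some $\varepsilon>0$ exactly
when $\sigma$ extends. Indeed, $L^2$ holomorphic forms extend across analytic
subsets, and $|\tau|^{-2\varepsilon}$ is integrable near $f^{-1}(0)$ for small
$\varepsilon$.

For the right side, write $s=t^R\sum_\alpha g_\alpha$ in the frame of ${}^u\VV^k$
from \ref{canon}. Here $g_\alpha$ is holomorphic on $Y^*$, with values in the
joint generalized eigenspace of $(R_j)$ for $\alpha\in(-1,0]^l$. By Theorem
\ref{schmid} (ii), $\|s\|^2$ agrees with $\sum|t^\alpha|^2|g_\alpha|^2$ up to
powers of $|\log|\tau||$. If all $g_\alpha$ extend, the integral is finite for
small $\varepsilon$, because $\alpha_j>-1$. If the integral is finite, then all
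$g_\alpha$ are $L^2$, because $\alpha_j\le0$ and $\varepsilon>0$. So they extend.
\end{step}

\begin{step}
By Steps 1 and 2, $R^qf_*\omega_{X/Y}$ is the sheaf of sections of ${}^u\VV^k$
which lie in $F^k$ over $Y^*$. The pairing $\int_{X_y}a\wedge b\wedge\omega^q$ on
$\VV^k$ is flat and perfect. It identifies ${}^u\VV^k$ with $({}^l\VV^k)^*$, and
$F^k$ with the annihilator of $F^1$. Hence
\[
R^qf_*\omega_{X/Y}\simeq\bigl(\Gr_F^0({}^l\VV^k)\bigr)^* ,
\]
and this sheaf is locally free for every $q$ by Theorem \ref{schmid} (i). By
\ref{duality}, dualizing gives $R^kf_*\OO_X\simeq\Gr_F^0({}^l\VV^k)$ for all $k$.
Over $Y^*$ both pairings are given by integration on the fibers, so this
isomorphism is $\gamma$ up to a nonzero constant.\qedhere
\end{step}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main} \textup{(ii)--(iv)}]
A filtration as in (ii) consists of subbundles, so it is determined by its
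restriction to $Y^*$. Likewise, a homomorphism to a locally free sheaf is
determined by its restriction to $Y^*$. This proves the uniqueness in (ii), and
it allows us to extend $F$ and $\gamma$ locally. So let $Y=\Delta^m$.

\setcounter{step}{0}
\begin{step}[Extension of $F$]
Suppose first that the monodromies of $\VV^k$ are unipotent. By Theorem
\ref{schmid} (i), $F$ extends to a filtration of each $\Gr^L_q({}^l\VV^k)$ by
subbundles. Choose frames adapted to these filtrations, and lift them to a
frame of ${}^l\VV^k$. This identifies ${}^l\VV^k$ with
$\bigoplus_q\Gr^L_q({}^l\VV^k)$. Fix $p$ and write
${}^l\VV^k=\mathcal A\oplus\mathcal B$, where $\mathcal A=\bigoplus_qF^p\Gr^L_q$ and
$\mathcal B$ is spanned by the remaining members of the frame.

At a point of $Y^*$, a splitting as in Lemma \ref{split} (ii) is a matrix $u$
such that $u-1$ strictly lowers $L$ and $F^p=u\mathcal A$. Let $u'$ and $u''$ be
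the components of $u|_{\mathcal A}$ in $\mathcal A$ and $\mathcal B$. Then $u'$ is
unitriangular, and $F^p$ is the graph of
\[
\psi=u''(u')^{-1}\colon\mathcal A\to\mathcal B .
\]
The map $\psi$ strictly lowers $L$, and its entries are polynomials in those of
$u$. It depends only on $F^p$, so it is holomorphic on $Y^*$. By Lemma
\ref{test} (i), Theorem \ref{growth} (i), and \ref{canon} (b), its entries are
$O(|\log|t_j||^N)$ along almost all test discs, where $N$ may depend on the
disc. By Lemma \ref{test} (ii), $\psi$ extends holomorphically to $Y$.

Define $F^p({}^l\VV^k)$ as the graph of the extension. These subbundles form a
filtration, since they do so over $Y^*$. As $\psi$ still strictly lowers $L$,
they induce on $\Gr^L_q({}^l\VV^k)$ the filtration we started from. This proves
(ii) in the unipotent case.

In general, take a cover $\mu$ as in \ref{canon} (c). It maps test discs onto
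test discs, and pull-back by $\mu$ preserves logarithmic growth. So the argument
above applies to $\mu^*\VV^k$. The resulting filtration is $\Gamma$-stable by
uniqueness. The functor $(\mu_*-)^\Gamma$ is exact and preserves local
freeness, so it yields the required filtration of ${}^l\VV^k$.
\end{step}

\begin{step}[Extension of $\gamma$]
Let $b$ be a local section of $R^kf_*\OO_X(-D)$. Choose a frame of ${}^l\VV^k$
adapted to the subbundle $F^1$. By Theorem \ref{growth} (ii) and \ref{canon}
(b), along almost all test discs $\gamma(b)$ has a lift whose coefficients are
$o(1/|t_j|)$. The coefficients of $\gamma(b)$ itself are among these, and they
are holomorphic on $Y^*$. By Lemma \ref{test} (ii), $\gamma$ extends to a
homomorphism
\[
\bar\gamma\colon R^kf_*\OO_X(-D)\to\Gr_F^0({}^l\VV^k).
\]
\end{step}

\begin{step}[Bijectivity]\label{stepss}
The resolution \eqref{res} gives a spectral sequence
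\[
E_1^{n,q}=R^qf_*\OO_{S_n}\Longrightarrow R^{n+q}f_*\OO_X(-D).
\]
By Theorem \ref{pure}, the complex $E_1^{\bullet,q}$ is obtained from the complex
of polarizable variations $R^qf_*\RR_{S_\bullet}$ by applying the additive functor
$\Gr_F^0({}^l-)$. The differentials agree because they agree over $Y^*$. Kernels
and images in the complex of variations have orthogonal complements, so the
functor commutes with taking cohomology. Hence
\[
E_2^{k-q,q}=\Gr_F^0\Gr^L_q({}^l\VV^k).
\]
These sheaves are locally free, and by \eqref{gamma} their ranks add up to the
rank of $R^kf_*\OO_X(-D)$. So the higher differentials vanish generically, and
then, by induction on the page, everywhere.

Thus the source and the target of $\bar\gamma$ are both filtered by subbundles,
with the same graded pieces. By Lemma \ref{split} (i) and (iii), over $Y^*$ the
map $\bar\gamma$ respects the filtrations and induces the identity on the graded
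pieces. By continuity the same holds over $Y$. So $\bar\gamma$ is an
isomorphism, which proves (iii). Assertion (iv) follows from (iii) and
\ref{duality}.\qedhere
\end{step}
\end{proof}

\end{document}
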